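# The quasiprimitive types of locally 2-distance-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Giudici, Li and Praeger reduced the study of locally $s$-distance-transitive graphs, $s\ge2$, to graphs with a quasiprimitive action on a vertex orbit. They asked which of the eight O'Nan–Scott types arise. We show that exactly five arise for non-bipartite graphs and exactly six for bipartite graphs. The sixth type arises if and only if $s\le3$.

## 1. Introduction

Graphs are finite, simple and connected, and $\Gamma_i(v)$ is the set of vertices at distance $i$ from $v$. Following [DGLP], we say that $\Gamma\in\mathsf{LDT}(s)$ *relative to* $G\le\operatorname{Aut}\Gamma$ if $G_v$ is transitive on each nonempty set $\Gamma_i(v)$, for all $v$ and all $i\le s$.

Put $G^+=\langle G_v : v\in V\Gamma\rangle$. If $\Gamma$ is not bipartite, then $G^+=G$ is vertex-transitive. Otherwise the $G^+$-orbits are the two biparts. The graphs $K_1$, $K_2$ and $K_{1,r}$ are *degenerate*. A nondegenerate graph is *$G$-basic* if its quotient by every nontrivial normal subgroup of $G$ is degenerate.

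The main theorems of [DGLP] (Theorems 1.2 and 1.3) say the following. For $s\ge2$, every nondegenerate graph in $\mathsf{LDT}(s)$, other than a complete multipartite graph $K_{m[b]}$ with $m\ge3$ and $b\ge2$, is basic or is a normal cover of a basic graph. If $\Gamma$ is $G^+$-basic and not complete bipartite, then $G^+$ is faithful on each vertex orbit and quasiprimitive on at least one.

A quasiprimitive group has one of eight types: HA, AS, PA, TW, SD, HS, HC and CD (see [Pr] and [GLP1, §2]). The theorems above do not restrict the type, and [DGLP, Question 6.6] asks which types arise for $s\ge2$.

### Previous results

The best results known to me all need an additional hypothesis.

| Additional hypothesis | Types | Source |
|---|---|---|
| distance-transitive and primitive | HA, AS, PA | Praeger–Saxl–Yokoyama [PSY] |
| 2-arc-transitive, non-bipartite | HA, AS, PA, TW | Praeger [Pr] |
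| locally 2-arc-transitive, bipartite | HA, AS, PA, TW, SD, HS | Giudici–Li–Praeger [GLP1] |
| 2-geodesic-transitive, locally disconnected, non-bipartite | HA, AS, PA, TW, SD | Jin [Jin] |
| odd order, non-bipartite | HA, AS, PA | Jin–Koolen–Lv [JKL] |

The paper [JKL] restates the question and presents the odd-order case as a partial answer.

### New results

We remove the additional hypotheses.

**Theorem 1.** *Let $s\ge2$ and let $\Gamma\in\mathsf{LDT}(s)$ relative to $G$. Suppose that $G^+$ acts faithfully and quasiprimitively, with type $X$, on one of its vertex orbits.*

**(a)** *If $\Gamma$ is not bipartite, then $X$ is HA, AS, PA, TW or SD.*

**(b)** *If $\Gamma$ is bipartite, then either $X$ is one of these five types, or $X$ is HS and $s\le3$.*

**(c)** *Each of the five types occurs in (a) with $s=2$ and in (b) with $s=5$. Type HS occurs in (b) with $s=3$. All these examples can be chosen $G^+$-basic and of diameter at least $s$.*

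This answers Question 6.6 for the class of graphs with $s\ge 2$, and it strengthens the reduction theorem of [DGLP] as follows.

**Corollary 2.** *Let $s\ge2$ and let $\Gamma\in\mathsf{LDT}(s)$ relative to $G$. Suppose that $\Gamma$ is nondegenerate and is not $K_{m[b]}$ with $m\ge3$, $b\ge2$. Then $\Gamma$ covers a quotient $\Gamma_M\in\mathsf{LDT}(s)$, where $M\trianglelefteq G^+$, such that one of the following holds.*

1. *$\Gamma_M$ is complete bipartite.*
2. *$G^+/M$ is faithful on each vertex orbit of $\Gamma_M$, and is quasiprimitive of type HA, AS, PA, TW or SD on at least one.*
3. *$\Gamma$ is bipartite, $s\le3$, and the statement in 2 holds with type HS instead.*

We also obtain an analogue of the theorem of [PSY] that assumes transitivity only at distances 1 and 2. Its PA part was proved in [Jin] for 2-geodesic-transitive graphs.

**Corollary 3.** *Let $\Gamma\in\mathsf{LDT}(2)$ relative to a vertex-primitive group $G$. Then $G$ has type HA, AS, TW or SD, or $\Gamma$ is a Hamming graph $H(\ell,n)$ or the complement of $H(2,n)$.*

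The new content is the exclusion of the types CD and HC (§2) and of the type HS (§3). The results on 2-arc-transitive graphs rely on the 2-transitivity of $G_v$ on $\Gamma_1(v)$, which is not available here. Section 3 uses the classification of finite simple groups. The examples in §4 are mostly known and are credited there.

I do not decide whether the lists shrink further for non-bipartite graphs with $s\ge3$, or for bipartite graphs with $s\ge6$.

Throughout, $T$ is a finite nonabelian simple group. By Burnside's theorem, the nonidentity elements of $T$ have at least three different orders.

## 2. The types CD and HC

### 2.1 Diagonal actions

Let $e\ge2$, let $D=\{(t,\dots,t): t\in T\}\le T^e$, and let $\Delta$ be the set of right cosets of $D$. Write $D_\alpha\cong T$ for the stabiliser in $T^e$ of $\alpha\in\Delta$. Let $W=T^e.(\operatorname{Out}T\times S_e)$ be the normaliser of $T^e$ in $\operatorname{Sym}\Delta$. Since $D$ is self-normalising in $T^e$, we have:

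**(D1)** $D_\alpha$ fixes only $\alpha$, so its other orbits have length at least 5.

For $\alpha=Dx$ and $\beta=Dy$, put $z=yx^{-1}$, and let $O(\alpha,\beta)$ be the set of orders of the elements $z_i^{-1}z_j$, $1\le i,j\le e$. This set is well defined and $W$-invariant.

By Scott's lemma on subdirect products, a subgroup of $T^e$ containing $D$ consists of all tuples that are constant on the parts of some partition of $\{1,\dots,e\}$. Suppose the subgroup is larger than $D$, and choose one part. Let $y_t$ have entry $t$ on this part and entry 1 elsewhere. The points $Dy_t$ show the following.

**(D2)** If $\alpha\ne\beta$, then the orbit of $\alpha$ under $\langle D_\alpha,D_\beta\rangle$ contains distinct points $\alpha_t$ $(t\in T)$ with $O(\alpha,\alpha_t)=\{1,o(t)\}$. The group $D_\alpha$ acts on these points as $T$ acts on itself by conjugation.

A quasiprimitive group $G$ of type CD or HC acts on $\Omega=\Delta^\ell$, for some $\ell\ge2$, with
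$$N=N_1\times\dots\times N_\ell\le G\le W\wr S_\ell .$$
Here $N_i\cong T^e$ acts on the $i$th coordinate. The group $G$ preserves the Hamming distance of a pair $(u,v)$, and it preserves the multiset of the sets $O(u_i,v_i)$.

### 2.2 Vertex-transitive graphs

The use of Hamming distance in the next proof follows [PSY] and [Jin].

**Proposition 4.** *Let $\Delta$ be any set of size $n\ge4$, and let $\ell\ge2$. Suppose that $N=N_1\times\dots\times N_\ell\le G\le\operatorname{Sym}(\Delta)\wr S_\ell$. Suppose that $N_i$ acts on the $i$th coordinate as a transitive group in which each point stabiliser fixes just one point. Let $\Gamma$ be a graph on $\Delta^\ell$ that lies in $\mathsf{LDT}(2)$ relative to $G$. Then either adjacency is Hamming distance 1, or $\ell=2$ and adjacency is Hamming distance 2.*

*Proof.* Suppose $u\sim w$ and $u_i\ne w_i$. Some element of $(N_i)_w$ maps $u$ to a neighbour of $w$ that differs from $u$ in coordinate $i$ only. Call this *varying $u$ at $i$*.

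Let $d$ be the Hamming distance between adjacent vertices. Varying $u$ at $1,2,\dots,d$ coordinates gives $d$ inequivalent pairs at graph distance 1 or 2. Hence $d\le2$.

*Case $d=1$.* By connectivity and the transitivity of $N$, each vertex has neighbours in every direction. So pairs at graph distance 2 have Hamming distance 2. Thus two distinct neighbours of a vertex in the same direction are adjacent. By $N$-invariance, $\Gamma$ is a Cartesian product of $\ell$ graphs on $\Delta$. Each factor is connected and has no induced path of length 2, so it is complete.

*Case $d=2$.* Pairs at graph distance 2 now have Hamming distance 1. Suppose that neighbours $u,u'$ of $w$ differ from $w$ in different pairs of coordinates. After varying $u$ if necessary, $u$ and $u'$ have Hamming distance at least 3, which is impossible. By connectivity, $\ell=2$. Two vertices with a common neighbour are therefore adjacent exactly when they differ in both coordinates.

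Project $\Gamma$ onto one coordinate. A path of length 2 in the image lifts to a path in $\Gamma$. After varying one end, the two ends differ in both coordinates and so are adjacent. Hence the image, being connected, is complete. So for each vertex $w$, every value other than $w_i$ is the $i$th coordinate of a neighbour of $w$.

Suppose that $v,w,u,z$ is a geodesic of length 3. By symmetry we may assume $v_2=u_2$. Choose $w'\sim w$ with $w'_1\notin\{v_1,u_1,w_1\}$, and vary it if necessary so that $w'_2\ne v_2$. Then $w'$ is also a common neighbour of $v$ and $u$.

Both $w$ and $w'$ have Hamming distance 1 from $z$, and $w_1\ne w'_1$. Interchanging $w$ and $w'$ if necessary, we have $w_2=z_2$. Vary $u$ by an element of $(N_2)_w=(N_2)_z$. The resulting vertex is adjacent to $w$ and $z$. It differs from $v$ in both coordinates, so it is adjacent to $v$. This contradicts $d_\Gamma(v,z)=3$.

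Thus $\Gamma$ has diameter 2, and the claim follows. ∎

**Corollary 5.** *If $\Gamma\in\mathsf{LDT}(2)$ relative to $G$, then $G$ is not quasiprimitive of type CD or HC on $V\Gamma$.*

*Proof.* Otherwise Proposition 4 applies, by (D1). In both resulting graphs, each pair $\alpha\ne\beta$ in $\Delta$ occurs in some coordinate of some arc. The ends of an arc differ in at most two coordinates, and $G$ is arc-transitive. So $O(\alpha,\beta)$ takes at most two values for $\alpha\ne\beta$, contrary to (D2). ∎

### 2.3 Bipartite graphs

**Proposition 6.** *Let $\Gamma\in\mathsf{LDT}(2)$ relative to $G=G^+$, with $\Gamma$ bipartite. Then $G$ does not act faithfully and quasiprimitively with type CD or HC on a bipart.*

*Proof.* Suppose it does, on the bipart $\Omega=\Delta^\ell$. If two vertices of the other bipart have the same neighbourhood, then so do any two of its vertices at distance 2. Then $\Gamma$ is complete bipartite and $G$ is 2-transitive on $\Omega$, which is false. So we may identify the vertices of the other bipart with their neighbourhoods, which we call *blocks*.

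Fix a block $B$. It has at least two points, and all ordered pairs of distinct points of $B$ are $G$-equivalent. Let $d$ be their Hamming distance. Let $B_i\subseteq\Delta$ be the $i$th projection of $B$, and put $I=\{i:|B_i|>1\}$. Let $L_i$ be the projection of the setwise stabiliser $N_B$ to $N_i$. Then $L_i$ preserves $B_i$.

For $v\in B$ and $i\in I$, call $(v,i)$ *good* if $(N_i)_v\le L_i$.

**Claim.** We have $d\le3$, and there are good pairs $(v,i)$ and $(u,i)$ with $v_i\ne u_i$.

Suppose first that $d=1$. Then $I=\{i\}$ for some $i$, which we call the direction of $B$. Suppose that $v\in B$ and that some element of $(N_i)_v$ moves $B$. Then two blocks at distance 2 have the same direction, and hence any two such blocks do. This contradicts connectivity, since $\ell\ge2$. So every pair $(v,i)$ is good, and the claim holds.

Now let $d\ge2$, so that $|I|\ge2$. For $v\in B$ and $i\in I$, let $M_{v,i}$ be the set of elements of $(N_i)_v$ that move some point of $B$. By (D1) this set is the complement of a proper subgroup, so it generates $(N_i)_v$.

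If $t\in M_{v,i}$, then $v\in B^t$, and $B^t\ne B$ because $d\ge2$. The group $G_B$ is transitive on $\Gamma_2(B)$ and permutes the $N_j$. So every block meeting $B$ is the image of $B$ under an element of a single $N_j$.

Let $i\ne i'$ be in $I$, and let $t\in M_{v,i}$ and $t'\in M_{v,i'}$. Since $B^{tt'}$ contains $v$,
$$tt'x\in N_B\quad\text{for some } j \text{ and some } x\in N_j. \tag{1}$$
At least one of $t,t'$ is a component of $tt'x$. So $tt'x$ moves some point of $B$ to another point of $B$, which gives $d\le3$.

It also follows that $t\in L_i$ or $t'\in L_{i'}$. This holds for all choices of $t$ and $t'$, so $M_{v,i}\subseteq L_i$ or $M_{v,i'}\subseteq L_{i'}$. Hence, for each $v\in B$, the pair $(v,i)$ is good for all but at most one $i\in I$.

Suppose the claim fails. Then there is $z\in\Omega$ such that $v_i=z_i$ whenever $v\in B$ and either $(v,i)$ is good or $i\notin I$. Every point of $B$ has Hamming distance at most 1 from $z$. If $(v,i)$ is good, then $|B_i|\ge6$ by (D1). So two points of $B$ differ from $z$ in coordinate $i$. They have Hamming distance 1, contrary to $d\ge2$. This proves the claim.

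Take $v$ and $i$ as in the claim, and put $\alpha=v_i$. By (D2), $B_i$ contains all the points $\alpha_t$. So $O(v_i,w_i)$ takes at least three values other than $\{1\}$ as $w$ ranges over $B$. The pairs $(v,w)$ with $w\in B\setminus\{v\}$ are all equivalent, so $d\ge3$. Thus $d=3$.

It follows that $j\notin\{i,i'\}$ in (1), and that each point of $B$ moved by $tt'x$ is moved in all three coordinates. So $t$ and $t'$ fix the same points of $B$. Keep $t'$ fixed, and let $t$ range over $M_{v,i}=(N_i)_v\setminus\{1\}$. By (D2), all nonidentity elements of $T$ have the same centraliser. Then $T$ is abelian, a contradiction. ∎

## 3. The type HS

**Theorem 7.** *If $\Gamma\in\mathsf{LDT}(2)$ relative to $G$, then $G$ is not quasiprimitive of type HS on $V\Gamma$.*

### 3.1 Quoted results

A subgroup $E$ of a Sylow subgroup $U$ of $T$ is *strongly closed* if $E^t\cap U\le E$ for all $t\in T$.

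**(Q1)** [BCN, Theorem 1.5.5] Let a connected $k$-regular graph have diameter at least 3. Suppose that adjacent vertices have $\lambda$ common neighbours, and that vertices at distance 2 have $\mu$. Then $\mu\le k-\lambda-1$. Equality holds only for polygons and Taylor graphs. In a Taylor graph, each vertex has a unique vertex at distance 3.

**(Q2)** [TV] Let $g$ be an element of a finite group $X$. If $[g,t]$ is a $p$-element for all $t\in X$, then $g$ is central modulo $O_p(X)$.

**(Q3)** [Gol] If $T$ has a nontrivial strongly closed abelian 2-subgroup, then $T$ is $\mathrm{PSL}_2(2^f)$, $\mathrm{PSU}_3(2^f)$, $\mathrm{Sz}(2^f)$, $\mathrm{PSL}_2(q)$ with $q\equiv\pm3 \pmod 8$, $J_1$ or ${}^2G_2(3^f)$.

**(Q4)** [FF] The only sporadic groups with a nontrivial strongly closed 3-subgroup that is not a Sylow subgroup are $J_2$ and $J_3$.

**(Q5)** [ATLAS] For an odd prime $p$, each sporadic group and the Tits group has an irreducible character of $p$-defect zero, except $\mathit{Suz}$ and $\mathit{Co}_3$ when $p=3$.

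**(Q6)** [He] If $|T|$ has exactly three prime divisors, then $T$ is $A_5$, $A_6$, $\mathrm{PSL}_2(7)$, $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(17)$, $\mathrm{PSL}_3(3)$, $\mathrm{PSU}_3(3)$ or $\mathrm{PSp}_4(3)$.

We also use standard facts on root, parabolic and Levi subgroups, including the Borel–Tits theorem [GLS, Chapters 2 and 3]. In characteristic $r$, the Steinberg character $\mathrm{St}$ is invariant under automorphisms and vanishes on elements of order divisible by $r$. On an $r'$-element $x$ it takes the value $\pm|C(x)|_r$. A nontrivial $r'$-element of a simple group of Lie type in characteristic $r$ centralises no Sylow $r$-subgroup.

The next lemma is Gow's argument [Gow], applied to an inner-diagonal automorphism.

**Lemma 8.** *Let $X$ be a finite group of Lie type of adjoint form in characteristic $r$, with $J=O^{r'}(X)$ simple. Let $g\in X$ be an $r'$-element with $|C_J(g)|$ prime to $r$. Then every $r'$-element $y\ne1$ of $J$ is conjugate to $[g,t]$ for some $t\in J$.*

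*Proof.* A maximal torus containing $g$ supplements $J$, so $g^X=g^J$. The number of pairs $(a,c)\in g^X\times g^X$ with $a^{-1}c=y$ is a positive multiple of
$$\Sigma=\sum_{\chi\in\operatorname{Irr}X}|\chi(g)|^2\,\omega_\chi,\qquad\text{where }\ \omega_\chi=\frac{|y^X|\,\chi(y^{-1})}{\chi(1)}.$$
Work modulo a prime ideal over $r$. By [Hu], each $r$-block of $X$ has full defect or defect zero. The characters of defect zero are the $|X:J|$ extensions of the Steinberg character of $J$.

A block of full defect contains a character of degree prime to $r$, and $r$ divides $|y^X|$. So $\omega_\chi\equiv0$ throughout such a block. Each character of defect zero has $|\chi(g)|=1$, and they all have the same value $\omega_\chi=\pm|y^X|_{r'}$. Hence $\Sigma\equiv\pm|X:J|\,|y^X|_{r'}\not\equiv0$. ∎

### 3.2 Proof of Theorem 7

Suppose that $G$ has type HS. Then $G$ is primitive, and we may take $V\Gamma=T$ and $G=T\rtimes A$ with $\operatorname{Inn}T\le A\le\operatorname{Aut}T$. The graph is the Cayley graph of $T$ with connection set $S=\Gamma_1(1)$.

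The nonidentity elements of $T$ have at least three orders, so the diameter is at least 3. The sets $S$ and $R=\Gamma_2(1)$ are $A$-orbits.

Let $k=|S|$, define $\lambda$ and $\mu$ as in (Q1), and put $b=k-\lambda-1$. Write $\widehat S$ and $\widehat R$ for the sums of $S$ and $R$ in $\mathbb ZT$. These are central elements, and
$$\widehat S^{\,2}=k+\lambda\widehat S+\mu\widehat R,\qquad \mu|R|=kb. \tag{2}$$

As $G$ is primitive and insoluble, $\Gamma$ is neither a polygon nor a Taylor graph. So $\mu<b$ by (Q1), and $|R|>|S|$.

For a geodesic $v,w,u$, at most $2(b-1)$ of the other $k-2$ neighbours of $w$ fail to be adjacent to both $v$ and $u$. Hence $\mu\ge k+1-2b$, and so $k<3b$.

#### Step 1. General restrictions

Let $g\in S$, and let $n\ge2$ be least with $g^n\notin S$. Then $g^n\in\{1\}\cup R$. If $g^n\in R$, then $a\mapsto a^n$ maps $S$ onto $R$, contrary to $|R|>|S|$. So $S$ contains all nonidentity powers of $g$, and $g$ has prime order $p$. (For 2-geodesic-transitive normal Cayley graphs, a similar observation is made in [DJLP].)

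Let $m$ be the order of the elements of $R$. Then:

**(A)** Every nonidentity product of two elements of $S$ has order $p$ or $m$. In particular, this holds for every nonidentity commutator $[g,t]=g^{-1}g^t$ with $t\in T$.

By (Q2), $m$ is not a power of $p$. Hence:

**(B)** If $U$ is a Sylow $p$-subgroup of $T$, then $E=(S\cap U)\cup\{1\}$ is a nontrivial strongly closed subgroup of exponent $p$.

Let $q$ be a power of an odd prime $p$. In $\mathrm{SL}_2(q)$, the product $\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}$ has order 4 for $\xi=-2$ and order $2p$ for $\xi=-4$. So (A) gives:

**(C)** If $p$ is odd and $q$ is a power of $p$, then $S$ does not contain all the elements of order $p$ of a subgroup $\mathrm{SL}_2(q)$.

For $\chi\in\operatorname{Irr}T$, let $\theta$ and $\theta'$ be the scalars by which $\widehat S$ and $\widehat R$ act. By (2),
$$\theta^2=k+\lambda\theta+\mu\theta'. \tag{3}$$
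Suppose that $\chi$ has $p$-defect zero, and let $\Psi$ be the sum of its distinct $A$-conjugates. Then $\theta=0$, so $\theta'=-k/\mu=-|R|/b$. For $h\in R$ this gives $\Psi(h)=-\Psi(1)/b$. This number is an algebraic integer, so $b$ divides $\Psi(1)$. Therefore:

**(D)** $k<3\Psi(1)$.

#### Step 2. The prime $p$ is odd

Suppose $p=2$. Write $h\in R$ as $ac$ with $a,c\in S$. Each power of $h$ is the product of $a$ and a conjugate of $a$ or $c$. So each nonidentity power of $h$ has order 2 or $m$. Since $m$ is not a power of 2, it is an odd prime.

By (B), $T$ is one of the groups in (Q3). Each of these has a single class of involutions. By (A), all dihedral subgroups of order greater than 4 have the same order $2m$.

However, $\mathrm{Sz}(q)$ has dihedral subgroups of orders $10$ and $2(q-1)$. Each of the other groups contains some $\mathrm{PSL}_2(q)$ with $q=4$ or $q\ge8$. That subgroup has dihedral subgroups of both orders $2(q\pm1)/\gcd(2,q-1)$. This is a contradiction.

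#### Step 3. Alternating groups

Let $T=A_n$. Some odd permutation normalises $\langle g\rangle$: either one interchanging two $p$-cycles of $g$, or a $(p-1)$-cycle if $g$ is a single cycle. So $S$ is $S_n$-invariant, and (A) applies to $[g,t]=(t^{-1})^gt$ for all $t\in S_n$. Each of the following cases contradicts (A).

- If $p\ge5$ and $g=(1,2,\dots,p)\cdots$, then $t=(1,2)$ and $t=(1,3)$ give commutators of orders 3 and 2.
- If $p=3$ and $g=(1,2,3)(4,5,6)\cdots$, then $t=(1,4)$ and $t=(1,2,4)$ give commutators of orders 2 and 5.
- If $g$ is a 3-cycle, then the products $(1,2,3)(1,2,4)$ and $(1,2,3)(3,4,5)$ have orders 2 and 5.

#### Step 4. Sporadic groups and the Tits group

Put $\mathcal X=\{J_2,\mathit{McL},\mathit{Suz},\mathit{Co}_3,\mathit{Co}_1,\mathit{Fi}_{22},\mathit{Fi}_{23},\mathit{Fi}_{24}',\mathit{Ly}\}$.

Suppose first that $p=3$ and $T\in\mathcal X$. If $T\ne J_2$, then $T$ has elements of order 9. So $E\ne U$ in (B), contrary to (Q4).

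If $T=J_2$, then $U$ lies in a subgroup $\mathrm{PSU}_3(3)$. The normal subgroup $E$ of $U$ contains $Z(U)$, which has order 3. This centre lies in a subgroup $\mathrm{SU}_2(3)\cong\mathrm{SL}_2(3)$, contrary to (C).

In all other cases (Q5) applies. Since $|\operatorname{Out}T|\le2$, we have $\Psi(1)^2\le2|T|$. By (D), $k^2<18|T|$. As $k\ge|T:C_T(g)|$, it follows that
$$18\,|C_T(g)|^2>|T|. \tag{4}$$

The table gives the largest order $c$ of the centraliser of an element of odd prime order, from [ATLAS]. For the groups in $\mathcal X$, in the last two columns, only primes $p\ge5$ are considered.

| $T$ | $c$ | $T$ | $c$ | $T\in\mathcal X$ | $c$ |
|---|---|---|---|---|---|
| $M_{11}$ | 18 | $\mathit{He}$ | 7560 | $J_2$ | 300 |
| $M_{12}$ | 54 | $\mathit{Ru}$ | 2160 | $\mathit{McL}$ | 750 |
| $M_{22}$ | 36 | $O'N$ | 3240 | $\mathit{Suz}$ | 1800 |
| $M_{23}$ | 180 | $\mathit{Co}_2$ | 466560 | $\mathit{Co}_3$ | 1500 |
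| $M_{24}$ | 1080 | $\mathit{HN}$ | 630000 | $\mathit{Co}_1$ | 3024000 |
| $J_1$ | 30 | $\mathit{Th}$ | 12737088 | $\mathit{Fi}_{22}$ | 600 |
| $J_3$ | 1080 | $\mathbb B$ | $6\lvert \mathit{Fi}_{22}\rvert$ | $\mathit{Fi}_{23}$ | 25200 |
| $J_4$ | 2661120 | $\mathbb M$ | $3\lvert \mathit{Fi}_{24}'\rvert$ | $\mathit{Fi}_{24}'$ | 907200 |
| $\mathit{HS}$ | 500 | ${}^2F_4(2)'$ | 108 | $\mathit{Ly}$ | 2250000 |

In every case except $J_2$ we have $18c^2\le|T|$, contrary to (4). For $J_2$, inequality (4) forces $p=5$. Then $g$ is not conjugate to $g^2$ in $T$, so $k\ge2|T|/300=4032$. This contradicts $k^2<18\cdot604800$.

#### Step 5. Lie type, defining characteristic

Now $T$ is of Lie type in characteristic $r$, and is neither alternating nor the Tits group. We regard $\mathrm{PSL}_3(2)$, $G_2(2)'$, ${}^2G_2(3)'$ and $\mathrm{PSU}_4(2)$ as $\mathrm{PSL}_2(7)$, $\mathrm{PSU}_3(3)$, $\mathrm{PSL}_2(8)$ and $\mathrm{PSp}_4(3)$, respectively.

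Suppose $p=r$, so that $r$ is odd. Let $UH$ be a Borel subgroup, with Cartan subgroup $H$. By (B), $E\cap Z(U)$ is a nontrivial $H$-invariant subgroup. Applying (D) to $\mathrm{St}$ gives $k<3|U|$.

If $T={}^2G_2(q)$, then $H$ is transitive on the $q-1$ nonidentity elements of $Z(U)$. Distinct Sylow 3-subgroups meet trivially. So $k\ge(q^3+1)(q-1)>3|U|$, a contradiction.

In the other groups, apart from $G_2(3^f)$, the centre $Z(U)$ is a long root subgroup isomorphic to $(\mathbb F_q,+)$. In $G_2(3^f)$ it is the product of two root subgroups, and some element of $H$ inverts one and centralises the other. So in every case $E$ meets nontrivially a root subgroup $Y\cong(\mathbb F_q,+)$ contained in $Z(U)$.

The subgroup $Y$ and its opposite generate $\mathrm{SL}_2(q)$, unless $T=\mathrm{PSL}_2(q)$. The subgroup $E\cap Y$ is invariant under multiplication by squares, and every element of $\mathbb F_q$ is a sum of two squares. Hence $Y\le E$. This contradicts (C) unless $T=\mathrm{PSL}_2(q)$. In that case $k\ge q^2-1>3q=3|U|$, again a contradiction.

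#### Step 6. Lie type, cross characteristic

Now let $p\ne r$.

Suppose that $|C_T(g)|$ is prime to $r$. By Lemma 8 and (A), the nonidentity $r'$-elements of $T$ have at most two orders. So $T$ is listed in (Q6). But $\mathrm{PSL}_2(8)$ has elements of orders 3, 7 and 9. The other non-alternating groups in (Q6) have $r$ odd, and they contain elements of orders 2, 4 and an odd prime different from $r$. This is a contradiction.

So $g$ centralises a nontrivial $r$-element. By the Borel–Tits theorem, $g$ lies in a proper parabolic subgroup $P$. Since $C_T(O_r(P))\le O_r(P)$, some commutator $[g,u]$ with $u\in O_r(P)$ is a nontrivial $r$-element. By (A),
$$m \text{ is a power of } r. \tag{5}$$

**Case 1: $(p,r)=(3,2)$.** Choose a minimal $g$-invariant 2-subgroup $Q$ that $g$ does not centralise. By [Gor, Theorem 5.3.7], $Q$ is special (possibly elementary abelian), and $g$ acts nontrivially and irreducibly on $Q/\Phi(Q)$. So $Q$ is a four-group or $Q_8$. The second possibility contradicts (C). Hence $m=2$.

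Fix $a\in S$. If $c\in S$ and $ac\in R$, then $\langle a,c\rangle\cong A_4$. Then $ac^{-1}$ has order 3, so it is not in $R$. Neither $c=a$ nor $c=a^{-1}$ gives $ac\in R$. Therefore $b\le(k-2)/2$, that is, $\lambda\ge k/2$.

Now apply (3) to $\mathrm{St}$. Here $\theta'=0$ and $\theta=\pm k/f$, where $f=|g^T|_2$. So $\lambda=|k/f-f|$. The class size $|g^T|$ is even, and it is not a prime power by Burnside's theorem. Thus $2\le f\le k/2$, and so $\lambda<k/2$. This is a contradiction.

**Case 2: $(p,r)\ne(3,2)$.** We find a $g$-invariant subgroup $J$ of Lie type in characteristic $r$ with the following property:

> $g$ induces on $\bar J=J/Z(J)$ an inner-diagonal automorphism of order $p$ whose centraliser in $\bar J$ is an $r'$-group.

Recall that for a Levi subgroup $L$, the group $O^{r'}(L)$ is a central product of groups $J$ of Lie type. Each factor is normal in $L$ and has centre of order prime to $r$, and $L$ induces inner-diagonal automorphisms on it.

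Suppose that $g$ lies in no Borel subgroup. Take a minimal parabolic subgroup $P$ containing $g$. By Sylow's theorem in $O_r(P)\langle g\rangle$, the element $g$ lies in a Levi complement $L$. If $g$ centralised a nontrivial $r$-element $x\in L$, then the Borel–Tits theorem, applied to $O_r(P)\langle x\rangle$, would put $g$ in a smaller parabolic subgroup. So any factor $J$ of $O^{r'}(L)$ has the required property.

Suppose instead that $g$ lies in a Borel subgroup, and hence in a Cartan subgroup. The rank one subgroups belonging to the simple roots generate $T$. So $g$ acts nontrivially on one of them, say $J$, and hence on $\bar J$.

In $\mathrm{PGL}_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, every nontrivial semisimple element of odd order has centraliser of order prime to $r$. In $\mathrm{PGU}_3(q)$ the only exceptions are represented by $\operatorname{diag}(\zeta,1,1)$ in an orthonormal basis. In that case, replace $J$ by the subgroup $\mathrm{SU}_2(q)$ on the first two coordinates, on which $g$ induces an element of order $p$ of $\mathrm{PGU}_2(q)\cong\mathrm{PGL}_2(q)$. This completes the choice of $J$.

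If $\bar J$ is simple, its order has a prime divisor outside $\{p,r\}$. By Lemma 8, this prime divides the order of some $[g,t]$ with $t\in J$. This contradicts (A) and (5).

Otherwise, by the conventions in Step 5, $\bar J$ is $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$ or $B_2(2)$. In the first three cases the inner-diagonal automorphisms form a $\{2,3\}$-group, which forces $(p,r)=(3,2)$. In the last case $\bar J\cong S_6$ and $p=5$. As in Step 3, some $[g,t]$ has image of order 3 in $\bar J$. This again contradicts (A) and (5).

By the classification of finite simple groups, Theorem 7 follows. ∎

## 4. Examples

Examples 2–4 are incidence graphs of points and lines, with all valencies at least 2. For odd $s$, reversal interchanges the $s$-arcs starting at points with those starting at lines. So transitivity on one of these two sets implies local $s$-arc-transitivity, and hence membership of $\mathsf{LDT}(s)$.

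**Example 1 (HA and AS, $s=5$).** The 5-cube with the group $2^4{:}S_5$ gives type HA. The inclusion graph of the 2-subsets and 3-subsets of a 5-set, with the group $S_5$, gives type AS. Both graphs have diameter 5 and are locally distance-transitive for these groups.

**Example 2 (HS, $s=3$; from [GLP2]).** Let $T=\mathrm{SL}_2(q)$ with $q\ge4$ even. The points are the elements of $T$, and the lines are the cosets of its Sylow 2-subgroups. The group $T\times T$ acts on points with type HS. The graph is connected and has diameter at least 3.

The 3-arcs from the point 1 are $(1,U,z,U'z)$, where $U\ne U'$ are Sylow 2-subgroups and $1\ne z\in U$. Conjugation by $T$ permutes them transitively.

**Example 3 (SD and PA, $s=5$; from [GLP3]).** Let $T=\mathrm{SL}_2(q)$ with $q\ge4$ even, and let $B$ be its upper triangular subgroup. Let $u(\xi)$ and $u'(\xi)$ be the upper and lower unitriangular matrices with off-diagonal entry $\xi$.

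Let $N\cong T^q$ be the group of functions $\mathbb F_q\to T$, written as expressions in a variable $\xi$. Let $D$ be the subgroup of constant functions, and put $G=N\rtimes\mathrm{AGL}_1(q)$.

The points are the cosets $[x]=Dx$, on which $G$ is primitive of type SD. The lines are the $G$-images of $L=\{[u(a\xi)]:a\in\mathbb F_q\}$. The graph is connected, by primitivity. The stabiliser $N_L$ is transitive on $L$, and the lines through $[1]$ are the $q+1$ lines $L^t$, indexed by the cosets $Bt$ in $T$.

The group $D$ is 2-transitive on these lines. So any 4-arc centred at $[1]$ can be mapped to one with ends $[u(a\xi)]$ and $[u'(a'\xi)]$. Diagonal matrices and scalings of $\xi$ act by $(a,a')\mapsto(\eta^2ca,\eta^{-2}ca')$, where $\eta,c\in\mathbb F_q^*$. This action is transitive because $q-1$ is odd. So we may take $a=a'=1$.

The translation $\xi\mapsto\xi+\delta$ fixes this 4-arc. It permutes the lines $L^{t\,u(\xi)}$ through $[u(\xi)]$ by $Bt\mapsto Bt\,u(\delta)$. The translations are therefore transitive on the $q$ lines through $[u(\xi)]$ other than $L$. Hence $G$ is transitive on the 5-arcs starting at lines.

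Fewer than $q^4$ of the $|T|^{q-1}$ points lie within distance 4 of $[1]$, so the diameter is at least 5. The unique minimal normal subgroup $N$ is transitive on lines, and $N_L$ projects onto $B$ in each coordinate. So the action on lines is faithful and quasiprimitive of type PA.

**Example 4 (TW, $s=5$).** Put
$$a=(1,2,3)(5,6,7)(9,10,11),\qquad c=(3,4,5)(7,9,8).$$
They generate a transitive subgroup of $A_{11}$ in which $c$ fixes five points. By the list of transitive groups of degree 11, they generate $A_{11}$.

No permutation inverts both $a$ and $c$. Such a permutation would preserve $\{3,5,7,9\}$, the intersection of their supports. It would therefore fix 6 and interchange 5 and 7. It would then map $3=5^c$ to $7^{c^{-1}}=8$. But $a$ moves 3 and fixes 8.

Let $F=\langle x\rangle*\langle y\rangle\cong C_3*C_3$. Let $A$ be the group of automorphisms of $F$ permuting $\{x^{\pm1},y^{\pm1}\}$, which is dihedral of order 8. Let $K$ be the kernel of the map $x\mapsto a$, $y\mapsto c$, and put $N=F/\bigcap_{\alpha\in A}K^\alpha$.

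Then $N$ is a direct power of $A_{11}$, and $A$ permutes its factors transitively. It permutes them faithfully, because $Z(A)$ does not fix $K$. So $G=N\rtimes A$ is quasiprimitive of type TW on $N$.

Take the elements of $N$ as points, and the right cosets of $\langle x\rangle$ and $\langle y\rangle$ as lines. The graph is connected. Its valencies are 2 and 3 and it has more than $|A_{11}|$ vertices, so its diameter is at least 5. The eight 5-arcs from 1 are
$$\bigl(1,\ \langle z\rangle,\ z,\ \langle z'\rangle z,\ z'z,\ \langle z\rangle z'z\bigr),\qquad \{\langle z\rangle,\langle z'\rangle\}=\{\langle x\rangle,\langle y\rangle\},$$
and $A$ permutes them transitively.

## 5. Proofs of the main results

For a bipartite graph $\Gamma$ and a bipart $\Omega$, the *halved graph* on $\Omega$ joins the vertices at distance 2 in $\Gamma$. It is connected. If $\Gamma\in\mathsf{LDT}(4)$ relative to $G$, then the halved graph lies in $\mathsf{LDT}(2)$ relative to the group induced by $G^+$.

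*Proof of Theorem 1.* Part (a) follows from Corollary 5 and Theorem 7.

In (b), Proposition 6 excludes CD and HC. If $s\ge4$, then Theorem 7, applied to the halved graph, excludes HS.

The bipartite examples for (c) are those of §4. They are basic because every nontrivial normal subgroup is transitive on a bipart. In Examples 1, 3 and 4, the halved graphs on the quasiprimitive biparts have diameter at least 2 and lie in $\mathsf{LDT}(2)$. They are vertex-quasiprimitive, hence non-bipartite and basic, and they realise all five types. (That SD occurs for non-bipartite graphs was shown in [Jin].) ∎

*Proof of Corollary 2.* By [DGLP, Theorem 1.3], $\Gamma\in\mathsf{LDT}(s)$ relative to $G^+$. By [DGLP, Theorem 1.2], $\Gamma$ covers a $(G^+/M)$-basic quotient $\Gamma_M$, where $M=1$ if $\Gamma$ is already $G^+$-basic. The group $G^+/M$ is generated by vertex stabilisers. Now apply [DGLP, Theorem 1.3] and Theorem 1 to $\Gamma_M$, noting that $\Gamma$ is bipartite whenever $\Gamma_M$ is. ∎

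*Proof of Corollary 3.* Corollary 5 and Theorem 7 exclude CD, HC and HS. Suppose that $G$ is primitive of type PA. Then $T^\ell\le G\le H\wr S_\ell$, acting on $\Delta^\ell$, where $H$ is primitive on $\Delta$ with nonregular socle $T$. The fixed points of a stabiliser $T_\alpha$ form a block for $H$, so $T_\alpha$ fixes only $\alpha$. Proposition 4 now applies. ∎
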